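\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{A universal bound on the consensus time in opinion dynamics\\ with Lotka-Volterra type interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
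\maketitle

\begin{abstract}
We consider $N$ individuals, divided into any number of families, who hold finitely many opinions and imitate members of their own family. The utility of adopting an opinion may depend on time and on the state of all the families. We assume only that an opinion does not become less attractive by gaining ground on the one it replaces, and that the two utilities of each competing pair have mean at least $\beta>0$. We prove that the first extinction of an opinion occurs, in distribution, at most $5N/\beta$ later than in the neutral voter model started from its most balanced state. No conserved quantity, regularity or upper bound on the utilities is needed. In particular, $K$ families with two opinions all reach consensus in mean time at most $6KN/\beta$, and this order is optimal in both $N$ and $K$.

For fixed smooth utilities that depend only on the other families we also prove an averaging principle, valid for every $K$. It shows that the first consensus can take a time of order $N$ exactly when the macroscopic flow has a non-zero first integral of finite energy.
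\end{abstract}

\section{Introduction}

When two social groups watch each other, one trying to follow and the other to stand apart, their majorities may alternate for a long time. In a finite population driven by imitation this cannot go on forever, since an opinion that has lost its last supporter never returns. The basic question is how the lifetime of disagreement grows with the population size $N$. For the voter model on the complete graph it is of order $N$. If individuals favour the minority of their own group, it is exponential in $N$ (see, e.g., \cite{AS}).

Aleandri and Minelli \cite{AM} studied an indirect form of feedback. In their model there are two families, and the utility of an opinion in each family is a function of its popularity in the other one. When one family is conformist and the other is nonconformist, the macroscopic equation has a Hamiltonian and periodic orbits. Extending a method of \cite{DT}, they showed that on the time scale $N$ the Hamiltonian, stopped before the boundary is reached, converges to a diffusion. They read their results as a sign that cultural diversity favours changing majorities. This leads to the question studied here: can many families, with suitably chosen attitudes, hold one another away from consensus, and for how long?

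The same question arises in other fields. In population genetics one asks whether the coevolution of hosts and parasites maintains genetic variation. Deterministic stability analysis suggests that a direct advantage of rare alleles is needed \cite{TB}, and approximations and simulations show that a finite matching-alleles model fails to maintain variation \cite{MKO}. For cyclic competition and other neutrally stable Lotka-Volterra systems, extinction times of order $N$ are predicted in \cite{RMF,DF}, and averaging is made rigorous for a three-state model in \cite{BFP}. In distributed computing, Czyzowicz et al.\ \cite{Czy} proved that every Lotka-Volterra protocol with constant conversion probabilities is absorbed in polynomial time. The linear estimates in these works rest on a conserved quantity of the macroscopic equation. With three or more families and general attitudes no such quantity is available, and even when there is one the flow can be chaotic \cite{SAF}.

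In this paper we answer the question for a class that contains the models of \cite{AM} and \cite{Czy}, and pairwise imitation in any game between populations. The numbers of families and opinions are arbitrary, and so is the dependence of the utilities on time and on the other families. Apart from a lower bound $\beta$ on the rate of imitation, we only exclude that an opinion loses appeal by spreading at the expense of its competitor. Our main result, Theorem \ref{Main}, says that if $|E|$ pairs of opinions are competing, then the time $\tau$ of the first extinction satisfies
\[
\PP\big(\tau>5N/\beta+t\big)\le e^{-2\beta|E|t/N},\qquad t\ge0,
\]
for every $N$ and every initial state. The exponential rate is exactly that of the neutral voter model. For Lotka-Volterra protocols this replaces the polynomial bound by the optimal order of $N^2$ interactions.

For $K$ families with two opinions it follows that all of them reach consensus in mean time at most $6KN/\beta$. Independent neutral families need only $O(N\log K)$, but the factor $K$ cannot be removed. In Theorem \ref{Lower} we construct time-dependent attitudes under which one family after another is given up in order to bring the remaining ones back towards a balanced state. Finally, in Theorem \ref{Aver} we prove an averaging principle for any number of families, with no assumption of integrability or ergodicity.

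The starting point is the classical fact that Lotka-Volterra and multi-population replicator equations preserve volume in logarithmic coordinates \cite{Ker,EA}. A related product measure for a particle system appears in \cite{BFP}. Estimates that are uniform over incompressible drifts go back to Nash \cite{Nash}; see \cite{BKNR} for elliptic problems. We use the method of time-dependent $L^p$ norms of Gross \cite{Gro} and Davies and Simon \cite{DS}, which was applied to incompressible drifts in \cite{CL} and to non-reversible chains in \cite{DSC}. Two further ingredients are needed here. One is an exact energy inequality for the particle system. The other is a \emph{two-sided} logarithmic Sobolev inequality, which compensates for the unbounded mass of the reference measure and makes the constants independent of the graph of interactions. For diffusions, the role of first integrals under a strong drift is known from \cite{FW,BHN,BvR}.

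In terms of opinions, diversity of attitudes can multiply the lifetime of disagreement by the number of families, and no more. Within well-mixed families, a longer life requires some preference for the minority of one's own group.

\section{The model and its mean-field approximation}\label{s:model}

\paragraph{Microscopic system:}
Let $G=(\mathcal A,E)$ be a finite simple graph, whose vertices we call \emph{types}. One may think of a type as a pair (family, opinion), and of an edge as two opinions that compete within a family. A state is a vector $n=(n_a)_{a\in\mathcal A}$ of non-negative integers with sum $N$. We write $n^{ab}$ for the state obtained from $n$ by moving one individual from type $a$ to type $b$. The Markov process $\bm n=\{\bm n(t)\}_{t\ge0}$ has the transitions
\begin{equation}\label{rates}
n\to n^{ab}\quad\text{at rate}\quad\frac{n_an_b}{N}\,\phi_{ab}(t,n),\qquad \{a,b\}\in E .
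\end{equation}
The \emph{utilities} $\phi_{ab}\ge0$ are locally bounded and piecewise continuous in $t$, and may depend on $N$. Throughout the paper we assume that, for some $\beta>0$, all $t$ and all $\{a,b\}\in E$:
\begin{itemize}
\item[(A1)] $\phi_{ab}(t,n^{ab})\ge\phi_{ab}(t,n)$ whenever $n_a\ge2$ and $n_b\ge1$;
\item[(A2)] $\phi_{ab}(t,n)+\phi_{ba}(t,n)\ge2\beta$ whenever $n_a,n_b\ge1$.
\end{itemize}
The case $\phi_{ab}\equiv\beta$ is the \emph{neutral} model.

\begin{Def}
An edge $\{a,b\}$ is \emph{active} in the state $n$ if $n_an_b>0$. We denote by $E(n)$ the set of active edges, and by $\kappa(n)$ the number of edges of a spanning forest of $(\mathcal A,E(n))$. The \emph{first extinction time} and the \emph{absorption time} are
\[
\tau=\inf\{t:E(\bm n(t))\ne E(\bm n(0))\},\qquad T=\inf\{t:E(\bm n(t))=\emptyset\}.
\]
\end{Def}

Our main example has $K$ families of sizes $N_1,\dots,N_K$ and two opinions, so that $G$ consists of $K$ disjoint edges. In this case we write $n_i$ for the number of members of family $i$ with opinion $1$, and
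\begin{equation}\label{families}
n_i\to n_i\pm1\quad\text{at rate}\quad\frac{n_i(N_i-n_i)}{N}\,\phi_i^\pm(t,n).
\end{equation}
Here $T$ is the time at which every family has reached consensus. Condition (A1) holds whenever $\phi_i^\pm$ does not depend on $n_i$. The model of \cite{AM}, for each realization of its disorder, is the case $K=2$ with $\phi_1^+=\phi_1(n_2/N)$, $\phi_1^-=\phi_1((N_2-n_2)/N)$, and symmetrically for the second family.

More generally, let several families play an arbitrary game in which payoffs depend on one's own strategy and on the other families. If $\phi_{ab}=(1+e^{-s\Delta})^{-1}$, where $\Delta$ is the payoff of $b$ minus the payoff of $a$, then the assumptions hold with $\beta=1/2$ for every strength of selection $s$. Constant utilities give the Lotka-Volterra networks of \cite{RMF,DF,Czy}.

\paragraph{Macroscopic system:}
Consider \eqref{families} with $N_i=M$ for all $i$, so that $N=KM$, and put $x_i=n_i/M$. Suppose that $\phi_i^\pm$ is a fixed Lipschitz function of $(x_j)_{j\ne i}$, and let $F_i=\phi_i^+-\phi_i^-$. If the initial states converge as $M\to\infty$, then on bounded time intervals the process $\bm x=\bm n/M$ converges uniformly in probability to the solution of
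\begin{equation}\label{macro}
\dot x_i=K^{-1}x_i(1-x_i)F_i(x)
\end{equation}
(see \cite{EK}, Ch.\ 11). In the variables $u_i=\log\frac{x_i}{1-x_i}$ the equation reads $\dot u_i=F_i/K$. Since $F_i$ does not depend on $u_i$, the flow preserves the infinite measure
\[
\Pi(\de x)=\prod_{i}\frac{\de x_i}{x_i(1-x_i)}=\de u .
\]
The macroscopic equation plays no part in the proof of the main theorem, but it suggests the reference measure of the next section.

\section{Energy and entropy inequalities}\label{s:ineq}

Fix an initial state with at least one active edge. Up to time $\tau$, the types that lie on no active edge do not change. We delete them, write $G=(\mathcal A,E)$ for the graph of active edges, and put $\kappa=\kappa(\bm n(0))$. In this section we measure time in units of $N/\beta$ and divide the utilities by $\beta$. The rates become $n_an_b\phi_{ab}$, with $\phi_{ab}+\phi_{ba}\ge2$.

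The number $M_C$ of individuals in each connected component $C$ of $G$ is conserved. Let $D$ be the set of states with these totals and with all $n_a\ge1$, so that $\tau$ is the exit time from $D$. Functions on $D$ are extended by zero, and
\[
L_tf(n)=\sum_{(a,b):\{a,b\}\in E}n_an_b\,\phi_{ab}(t,n)\,[f(n^{ab})-f(n)],\qquad n\in D,
\]
is the generator of the killed process. Norms and scalar products refer to the measure
\[
\pi(n)=\frac{\prod_CM_C}{\prod_an_a},\qquad n\in D,
\]
whose total mass is not bounded in $N$.

For $e=\{a,b\}\in E$, an \emph{$e$-line} is a maximal subset of $D$ on which all coordinates other than $n_a,n_b$ are constant. Along an $e$-line $\lambda$ both $m=n_a+n_b$ and $c_\lambda=\pi(n)n_an_b$ are constant. We label its points by $j=n_b\in\{1,\dots,m-1\}$ and write $f_j$ for the values of $f$, with $f_0=f_m=0$. Define
\[
S_\lambda(f)=\sum_{j=0}^{m-1}(f_{j+1}-f_j)^2,\qquad
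\cE_e(f)=\sum_{e\text{-lines }\lambda}c_\lambda S_\lambda(f),\qquad
\cE(f)=\sum_{e\in E}\cE_e(f).
\]
Thus $\cE$ is the Dirichlet form of the neutral model. The next proposition is the only place where (A1) and (A2) enter the proof of the main theorem.

\begin{prop}\label{energy}
For every $t$ and every $f\ge0$ we have $-\langle f,L_tf\rangle\ge\cE(f)$.
\end{prop}
\begin{proof}
Fix $e=\{a,b\}$ and an $e$-line $\lambda$. Let $p_j$ and $d_j$ be the values of $\phi_{ab}$ and $\phi_{ba}$ at its $j$-th point, and put $(p_0,d_0)=(p_1,d_1)$ and $(p_m,d_m)=(p_{m-1},d_{m-1})$. Then $p_j$ is non-decreasing, $d_j$ is non-increasing, and $p_j+d_j\ge2$. The jumps along $\lambda$ contribute $c_\lambda Q$ to $-\langle f,L_tf\rangle$, where
\[
Q=\sum_{j=1}^{m-1}\big[p_jf_j(f_j-f_{j+1})+d_jf_j(f_j-f_{j-1})\big].
\]
Using $2z(z-y)=(z-y)^2+z^2-y^2$ and summing by parts, we obtain
\[
2Q=\sum_{j=0}^{m-1}\Big[(p_j+d_{j+1})(f_{j+1}-f_j)^2+(p_{j+1}-p_j)f_{j+1}^2+(d_j-d_{j+1})f_j^2\Big].
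\]
All the terms are non-negative. If $f_{j+1}\ge f_j$, then $f_{j+1}^2\ge(f_{j+1}-f_j)^2$, and the bracket is at least $(p_{j+1}+d_{j+1})(f_{j+1}-f_j)^2$. Otherwise $f_j^2\ge(f_{j+1}-f_j)^2$, and it is at least $(p_j+d_j)(f_{j+1}-f_j)^2$. Hence $Q\ge S_\lambda(f)$, and we sum over lines and edges.
\end{proof}

\begin{lemma}\label{oned}
Let $e=\{a,b\}\in E$ and $V_e(n)=(n_a+n_b)^2/(n_an_b)$. For every $f:D\to\R$,
\begin{itemize}
\item[i)] $2\|f\|_2^2\le\cE_e(f)$;
\item[ii)] $\sum_n\pi(n)V_e(n)f(n)^2\le16\,\cE_e(f)$;
\item[iii)] $\pi(n)f(n)^2\le c_\lambda S_\lambda(f)/(n_a+n_b)$, where $\lambda$ is the $e$-line through $n$.
\end{itemize}
\end{lemma}
\begin{proof}
On a line we have $\pi=c_\lambda/h_j$, with $h_j=j(m-j)$. Since $h_{j-1}+h_{j+1}=2h_j-2$,
\[
S_\lambda(f)-\sum_{j=1}^{m-1}\frac{2f_j^2}{h_j}=\sum_{j=1}^{m-2}h_jh_{j+1}\Big(\frac{f_{j+1}}{h_{j+1}}-\frac{f_j}{h_j}\Big)^2\ge0,
\]
which gives i). Next, $\pi V_e=c_\lambda\big(\frac1j+\frac1{m-j}\big)^2$. So ii) follows from Hardy's inequality $\sum_jf_j^2/j^2\le4S_\lambda(f)$, applied from each end of the line. Finally, the Cauchy--Schwarz inequality on each side of $j$ gives $S_\lambda(f)\ge f_j^2/j+f_j^2/(m-j)=mf_j^2/h_j$, which is iii).
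\end{proof}

For $\|f\|_2=1$ let $\Ent(f)=\sum_n\pi(n)f(n)^2\log f(n)^2$. Since $\pi$ is not a probability measure, this quantity can have either sign. We need to bound it from both sides.

\begin{prop}\label{LSI}
Let $\cT$ be a spanning forest of $G$. For every $f$ with $\|f\|_2=1$ and every $\epsilon>0$,
\begin{equation}\label{eq:LSI}
|\Ent(f)|\le\epsilon\sum_{e\in\cT}\cE_e(f)+\kappa\log\frac{864}{\epsilon}.
\end{equation}
\end{prop}
\begin{proof}
Let $\rho=\pi f^2$, which is a probability measure on $D$.

\emph{Upper bound.} The vectors $n^{ab}-n$, one for each edge $\{a,b\}\in\cT$, form a basis of the lattice of integer vectors with zero sum on every component. After choosing an origin in $D$, let $Y=(Y_e)_{e\in\cT}$ be the coordinates in this basis of a point with law $\rho$. Fixing all coordinates except $Y_e$ means fixing an $e$-line. By the chain rule, the Shannon entropy satisfies $\mathsf H(Y)\ge\sum_{e\in\cT}\mathsf H(Y_e\,|\,Y_{e'},e'\ne e)$. By Lemma \ref{oned} iii) and Jensen's inequality, for $e=\{a,b\}$,
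\[
-\mathsf H(Y_e\,|\,Y_{e'},e'\ne e)\le\EE_\rho\log\frac{c_\lambda S_\lambda(f)}{\rho(\lambda)(n_a+n_b)}\le\log\cE_e(f)-\EE_\rho\log(n_a+n_b).
\]
Choose a root in each tree of $\cT$. Bound $n_a$ by $M_C$ if $a$ is the root of $C$, and by $n_a+n_b$ if $a$ has parent $b$. This gives $1/\pi(n)\le\prod_{\{a,b\}\in\cT}(n_a+n_b)$. Therefore
\[
\Ent(f)=-\mathsf H(Y)-\EE_\rho\log\pi\le\sum_{e\in\cT}\log\cE_e(f)\le\epsilon\sum_{e\in\cT}\cE_e(f)+\kappa\log\frac1\epsilon .
\]

\emph{Lower bound.} Let $V=\sum_{e\in\cT}V_e$ and $\eta=\epsilon/16$. By Jensen's inequality and Lemma \ref{oned} ii),
\[
-\Ent(f)\le\eta\,\EE_\rho V+\log\sum_n\pi e^{-\eta V}\le\epsilon\sum_{e\in\cT}\cE_e(f)+\log\sum_n\pi e^{-\eta V}.
\]
It remains to show that $\sum_n\pi e^{-\eta V}\le(54/\eta)^\kappa$. The sum factorizes over components, so we may assume that $G$ is connected, with types $1,\dots,k$ and total $M$. Then $\kappa=k-1\ge1$.

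To each $n\in D$ associate the cell of points $x\in\R^k$ given by
\[
x_a=n_a+1+s_a-s_{a-1},\qquad s_0=s_k=0,\quad s_1,\dots,s_{k-1}\in[0,1).
\]
These cells are disjoint, lie in the simplex $\sum_ax_a=M+k$, and have unit volume for $\de x_1\cdots\de x_{k-1}$. On the cell of $n$ we have $n_a\le x_a\le3n_a$. Writing $u_e=\log(x_b/x_a)$ for $e=\{a,b\}$, we get
\[
\pi(n)\le3^k\,\frac{M+k}{\prod_ax_a},\qquad V_e(n)\ge\max\Big(\frac{n_a}{n_b},\frac{n_b}{n_a}\Big)\ge\frac{e^{|u_e|}}3 .
\]
The measure $(M+k)\,\de x_1\cdots\de x_{k-1}/\prod_ax_a$ is Lebesgue measure in the variables $\log(x_a/x_k)$, $a<k$. These are related to $(u_e)_{e\in\cT}$ by a linear map of determinant $\pm1$. Using $e^{-z}\le1/z$ and $3^k\le9^{k-1}$, we conclude that
\[
\sum_n\pi e^{-\eta V}\le3^k\Big(\int_\R e^{-\eta e^{|u|}/3}\,\de u\Big)^{k-1}\le3^k\Big(\frac6\eta\Big)^{k-1}\le\Big(\frac{54}\eta\Big)^{k-1}.\qedhere
\]
\end{proof}

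\section{Arbitrary attitudes: the time to consensus}

\subsection{Main result}

We return to the time scale of \eqref{rates}.

\begin{theorem}\label{Main}
Assume (A1) and (A2). For every graph $G$, every $N$, every initial state $n$ with $E(n)\ne\emptyset$ and every $t\ge0$,
\begin{align}
\PP_n\big(\tau>5N/\beta+t\big)&\le e^{-2\beta|E(n)|t/N},\label{main1}\\
\PP_n\big(T>5\kappa(n)N/\beta+t\big)&\le|E(n)|\,e^{-2\beta t/N}.\label{main2}
\end{align}
Moreover $\EE_nT\le6\kappa(n)N/\beta$. In particular, for the $K$ families of \eqref{families} we have $\EE_nT\le6KN/\beta$.
\end{theorem}

The proof is given in subsection \ref{s:proof}, using the estimate of subsection \ref{s:smooth}. For the model of \cite{AM} with arbitrary positive $\phi_1,\phi_2$, monotone or not, the theorem gives $\EE_nT\le12N/\min(\inf\phi_1,\inf\phi_2)$. By conditioning, it also applies to utilities driven by an autonomous random environment.

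\begin{remark}\label{r:neutral}
The rate in \eqref{main1} is optimal. In the neutral model let $h(n)=\prod_an_a$, the product running over the types on initially active edges. Each such edge contributes $-2\beta h/N$ to the generator applied to $h$, so that
\[
\EE_n\big[h(\bm n(t));\tau>t\big]=e^{-2\beta|E(n)|t/N}h(n).
\]
If $n$ maximizes $h$ on $D$, then $\PP_n(\tau>t)\ge e^{-2\beta|E(n)|t/N}$. So, whatever the utilities and the initial state in $D$, the time $\tau$ is stochastically smaller than $5N/\beta$ plus the first extinction time of the neutral model started from this $n$.
\end{remark}

\begin{remark}
Condition (A1) cannot be dropped. Take one family with $\phi^+=1+\delta(1-x)$ and $\phi^-=1+\delta x$, where $\delta>0$ is arbitrarily small. To reach consensus from $x=1/2$ the chain must cross $[0,1/4]$ or $[3/4,1]$ against a uniform bias. By the gambler's ruin formula this takes a mean time exponential in $N$.
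\end{remark}

\begin{remark}
In a Lotka-Volterra protocol \cite{Czy} with $q$ types, a uniformly random ordered pair of individuals is chosen at each step. If their types are $b$ and $a$, the second one is converted with probability $\phi_{ab}$. Performing steps at rate $N-1$ gives \eqref{rates}, where $E$ is the set of pairs with $\phi_{ab}+\phi_{ba}>0$. Hence the mean number of steps before absorption is at most $6(q-1)N^2/\beta$. By Remark \ref{r:neutral}, the order $N^2$ cannot be improved.
\end{remark}

For $K$ independent neutral families, \eqref{main1} applied to each family gives $\EE_nT=O(N\log K)$ as $K$ grows. Interacting families can last much longer, and they attain the order given by Theorem \ref{Main}.

\begin{theorem}\label{Lower}
There is an absolute constant $c>0$ with the following property. Let $K\ge1$, let $M$ be large enough depending on $K$, and let $N_i=M$ and $N=KM$. Then there are utilities $\phi_i^\pm(t,n)\in[\frac12,\frac32]$, with $\phi_i^++\phi_i^-=2$ and not depending on $n_i$, and an initial state $n$, such that the process \eqref{families} satisfies $\PP_n(T>cKN)\ge1/2$.
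\end{theorem}

These utilities follow a deterministic schedule in time. We do not prove that the factor $K$ can be attained with time-independent ones.

\subsection{A smoothing estimate}\label{s:smooth}

We use the notation and the time unit of Section \ref{s:ineq}. For $t_0\ge0$ and $\theta>0$, let $P_{t_0,\theta}\,g(n)$ be the expectation of $g(\bm n(t_0+\theta))$ for the process that starts from $n\in D$ at time $t_0$ and is killed on leaving $D$.

\begin{prop}\label{smooth}
Write $P=P_{t_0,\theta}$. For every strictly positive function $g$ on $D$,
\[
\|Pg\|_2\le\Big(\frac{1200}\theta\Big)^{\kappa/2}\|g\|_\infty,\qquad
\|Pg\|_\infty\le\Big(\frac{1200}\theta\Big)^{\kappa/2}\|g\|_2,\qquad
\|Pg\|_2\le e^{-2|E|\theta}\|g\|_2 .
\]
\end{prop}
\begin{proof}
The function $f_s=P_{t_0+\theta-s,\,s}\,g$, $0\le s\le\theta$, is strictly positive on $D$. It solves $\partial_sf_s=Lf_s$ with $L=L_{t_0+\theta-s}$, except at finitely many times. Let $\gamma(s)$ be an affine function with values in $(0,\frac12]$ for $0<s<\theta$. Put $p=1/\gamma$ and $h=(f_s/\|f_s\|_p)^{p/2}$, so that $\|h\|_2=1$. Differentiation gives
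\[
\frac{\de}{\de s}\log\|f_s\|_p=-\gamma'\Ent(h)+\frac{\langle f_s^{p-1},Lf_s\rangle}{\|f_s\|_p^p}.
\]
Since $p\ge2$, convexity gives $z^{p-1}(y-z)\le\frac2pz^{p/2}(y^{p/2}-z^{p/2})$ for $y,z\ge0$. So the last term is at most $2\gamma\langle h,Lh\rangle$, and by Proposition \ref{energy}
\begin{equation}\label{gross}
\frac{\de}{\de s}\log\|f_s\|_p\le|\gamma'|\,|\Ent(h)|-2\gamma\,\cE(h).
\end{equation}
For $\gamma\equiv\frac12$, Lemma \ref{oned} i) bounds the right-hand side by $-2|E|$. This proves the third inequality.

Now let $\gamma$ go from $0$ to $\frac12$, or from $\frac12$ to $0$, so that $|\gamma'|=1/(2\theta)$. Apply Proposition \ref{LSI} with $\epsilon=4\theta\gamma$. The energy terms cancel, and the right-hand side of \eqref{gross} is at most $\kappa|\gamma'|\log\frac{216}{\theta\gamma}$. Its integral over $s$ is
\[
\kappa\int_0^{1/2}\log\frac{216}{\theta\gamma}\,\de\gamma=\frac\kappa2\log\frac{432e}{\theta}\le\frac\kappa2\log\frac{1200}\theta .
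\]
Since $D$ is finite, $\|f_s\|_{1/\gamma}$ is continuous up to $\gamma=0$. The two choices of $\gamma$ give the first two inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{s:proof}

We keep the time unit $N/\beta$. For $t>\frac12$, split $[0,t]$ into three intervals of lengths $\frac14$, $t-\frac12$ and $\frac14$. Starting from $g=1$, apply the first inequality of Proposition \ref{smooth} on the last interval, the third on the middle one, and the second on the first one. Since $4800<e^9$ and $\kappa\le|E|$,
\[
\max_{n\in D}\PP_n(\tau>t)\le4800^{\kappa}e^{-2|E|(t-1/2)}\le e^{-2|E|(t-5)} .
\]
This is \eqref{main1}. It holds from any starting time, because the assumptions are invariant under time shifts.

Let $\xi_1,\xi_2,\dots$ be independent exponential variables, with $\xi_j$ of rate $2j$. We have shown that $\tau$ is stochastically smaller than $5+\xi_{|E|}$. At time $\tau$ a non-isolated vertex is removed from the graph of active edges. This lowers both $|E|$ and $\kappa$ by at least one: indeed, $\kappa$ is the number of vertices minus the number of components, and the latter does not decrease. By the strong Markov property and induction on $|E|$, the time $T$ is stochastically smaller than
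\[
5\kappa+\xi_1+\dots+\xi_{|E|}.
\]
The sum of the $\xi_j$ has the law of the maximum of $|E|$ independent exponential variables of rate $2$, which gives \eqref{main2}. As $|E|\le\kappa^2$, its mean is at most $\frac12(1+\log|E|)\le\kappa$. This gives the bound on $\EE_nT$. \qed

\begin{remark}
If $G$ is the complete graph on $q$ types, the bound improves to $\EE_nT\le(1+10\log q)N/\beta$. Indeed, averaging \eqref{eq:LSI} over all spanning trees replaces $\sum_{e\in\cT}\cE_e$ by $\frac2q\cE$. The constant $1200/\theta$ in Proposition \ref{smooth} then becomes $2400/(q\theta)$. With outer intervals of length $1/(2q)$, the proof above yields \eqref{main1} with $10/q$ in place of $5$, and we sum over the successive extinctions.
\end{remark}

\subsection{Proof of Theorem \ref{Lower}}

For $K\le9$, neutral families suffice by Remark \ref{r:neutral}, so let $K\ge10$. With time sped up by $N$, a neutral family with $\phi^\pm=1$ converges as $M\to\infty$ to the Wright--Fisher diffusion with generator $x(1-x)\partial_x^2$ (see \cite{EK}, Ch.\ 10). In the variable $u$ this generator is $(2+2\cosh u)\partial_u^2+2\sinh u\,\partial_u$. We first study independent copies of this diffusion, to which we apply linear maps of determinant one at prescribed times. We then realize these maps in the particle system.

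\paragraph{One round.}
Let $k\ge10$ and let $\mathcal L$ be the generator of $k$ independent copies. Then
\[
\mathcal Le^{|u|^2}=e^{|u|^2}\sum_{i=1}^k\psi(u_i),\qquad\psi(z)=(2+2\cosh z)(2+4z^2)+4z\sinh z .
\]
The function $\psi$ is even and has non-negative Taylor coefficients. If $u$ is uniform on a sphere of radius $r\le\sqrt k$, then
\[
\EE u_i^{2j}=\frac{r^{2j}(2j-1)!!}{k(k+2)\cdots(k+2j-2)}\le(2j-1)!! .
\]
Hence $\EE\psi(u_i)\le\psi_*:=\EE\psi(Z)<\infty$, where $Z$ is a standard Gaussian variable.

A round lasts for the time $c_1=1/(8\psi_*)$ and is divided into steps of equal length $\delta$. At the beginning of each step we apply to $u$ an independent Haar distributed element of $SO(k)$. Let $\zeta$ be the first time at which $|u|^2=k$. On the ball $|u|^2\le k$ the coefficients of $\mathcal L$ are bounded, and $\mathcal Le^{|u|^2}$ is non-negative and uniformly continuous. So, if $\delta=\delta(k)$ is small, Dynkin's formula shows that a step started at any radius $r<\sqrt k$ satisfies
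\[
\EE e^{|u(\delta\wedge\zeta)|^2}\le e^{r^2}(1+2\psi_*k\delta).
\]
If the round starts with $|u|^2\le k/4$, iteration gives $\EE e^{|u(c_1\wedge\zeta)|^2}\le e^{k/2}$. Therefore $\PP(\zeta\le c_1)\le e^{-k/2}$.

\paragraph{Giving up one family.}
At the end of the round we apply the matrix
\[
\operatorname{diag}(\tfrac14,\dots,\tfrac14,4^{k-1})\in SL_k(\R)
\]
and discard the last family. If $\zeta>c_1$, the remaining ones satisfy $|u|^2\le k/16\le(k-1)/4$, and a round with $k-1$ families can begin.

Start from $u=0$ and perform the rounds $k=K,K-1,\dots,10$. Let $A$ be the event that $|u|^2<k$ at the end of every step of every round. Then
\[
\PP(A)\ge1-\sum_{k\ge10}e^{-k/2}>\tfrac34 .
\]
By Fubini's theorem we may fix the rotations so that this remains true. On $A$, the first family is still divided at time $(K-9)c_1\ge Kc_1/10$.

\paragraph{Realization by utilities.}
We have used a finite deterministic list of matrices of determinant one. Write each of them as a product of shears $u_i\mapsto u_i+\alpha u_j$, $i\ne j$. There is a constant $R$ such that, on $A$, the families not yet discarded satisfy $|u_j|<R$ throughout all these shears. To perform one shear we set, for a time $KR|\alpha|$ on the original scale,
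\[
\phi_i^\pm=1\pm\frac{\operatorname{sign}\alpha}{2R}\big((-R)\vee u_j\wedge R\big),
\]
and keep all the other utilities equal to $1$. These are Lipschitz functions of $x_j$. While $|u_j|<R$, the flow \eqref{macro} over this time is exactly the required shear. Each step of length $\delta$ is realized by keeping all the utilities equal to $1$ for a time $\delta N$.

Start from $n_i=\lfloor M/2\rfloor$. By the law of large numbers, the diffusion approximation and the Markov property, the states at the finitely many ends of steps converge jointly in law as $M\to\infty$. The limit agrees with the process constructed above until one of the conditions defining $A$ fails. These conditions are open, so for large $M$ the particle system satisfies them with probability at least $1/2$. In that case $T>c_1KN/10$. \qed

\section{An averaging principle}

Theorem \ref{Main} leaves open whether a given system actually lasts for a time of order $N$. We settle this for $K$ families of size $M$, with $N=KM$. In this section $\phi_i^\pm\ge0$ are fixed $\mathcal C^1$ functions on $[0,1]^K$ that do not depend on $x_i$, and $\sigma_i=\frac12(\phi_i^++\phi_i^-)\ge\beta$. Constants $C$ may depend on $K$ and on the utilities.

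\subsection{The limit problem}

Define
\[
V(x)=\sum_i\frac1{x_i(1-x_i)},\qquad
\cD(f,v)=\sum_i\int\sigma_i\,x_i(1-x_i)\,\partial_{x_i}f\,\partial_{x_i}v\,\de\Pi .
\]
Let $\cH$ be the space of $f\in H^1_{\rm loc}((0,1)^K)$ with $\cD(f,f)+\int Vf^2\de\Pi<\infty$. Cutting off near the boundary and mollifying shows that $\mathcal C_c^\infty((0,1)^K)$ is dense in $\cH$. By Hardy's inequality, $\cD(f,f)^{1/2}$ is then an equivalent norm. Since $\int V^{-1}\de\Pi<\infty$, the space $\cH$ embeds continuously in $L^1(\Pi)$. The \emph{first integrals of finite energy} form the closed subspace
\[
\cV=\Big\{w\in\cH:\ \sum_iF_i\,\partial_{u_i}w=0\Big\}.
\]
The next theorem says that on the time scale $N$ the process is governed by the form $\cD$ restricted to $\cV$.

\begin{theorem}\label{Aver}
Let $\alpha\ge0$ and $g\in\mathcal C([0,1]^K)$. For $n\in D=\{1,\dots,M-1\}^K$ let
\[
U_M(n)=\EE_n\int_0^{\tau/N}e^{-\alpha s}g(\bm x(Ns))\,\de s ,
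\]
and let $U_M=0$ outside $D$. As $M\to\infty$, the functions $U_M(\lfloor Mx\rfloor)$ converge in $L^2([0,1]^K,\de x)$ to the unique $U\in\cV$ such that
\begin{equation}\label{limit}
\alpha\int Uw\,\de\Pi+\cD(U,w)=\int gw\,\de\Pi\qquad\text{for all }w\in\cV .
\end{equation}
Moreover:
\begin{itemize}
\item[i)] if $\bm n(0)=\lfloor MX\rfloor$, where $X$ has a density on $(0,1)^K$, then $\tau/N$ converges in law;
\item[ii)] $\max_{n\in D}\EE_n\tau$ is of exact order $N$ if $\cV\ne\{0\}$, and is $o(N)$ if $\cV=\{0\}$.
\end{itemize}
\end{theorem}

On each face of the cube, the families that are still divided form a system of the same kind. Hence $\max_n\EE_nT$ is of order $N$ if the cube, or one of its faces of positive dimension, carries a non-zero first integral of finite energy. Otherwise it is $o(N)$.

\begin{remark}
For a cooperative and a competitive family, the Hamiltonian of \cite{AM} has a strict maximum at the centre. Smooth functions of it supported near the centre belong to $\cV$. Theorem \ref{Aver} needs no such structure, but its mode of convergence is weaker than the pathwise one of \cite{AM}: it concerns resolvents, and holds in $L^2$ with respect to the starting point.
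\end{remark}

\subsection{Proof of Theorem \ref{Aver}}

Existence and uniqueness in \eqref{limit} follow from the Riesz representation theorem.

\paragraph{The discrete equation.}
A \emph{bond} in direction $i$ is a pair $\ell=(n,n+\bm e_i)$ with $0\le n_i\le M-1$ and $1\le n_j\le M-1$ for $j\ne i$. Let $\delta_\ell f=f(n+\bm e_i)-f(n)$, and let $\bar f_\ell$ be the mean of these two values. Let $\sigma_\ell$ and $F_\ell$ be the values of $\sigma_i$ and $F_i$ at $n/M$; they are the same at both ends of $\ell$. Put
\[
s_\ell=\prod_{j\ne i}\Big(\frac1{n_j}+\frac1{M-n_j}\Big),
\]
\[
\cD_M(f,v)=M\sum_\ell s_\ell\sigma_\ell\,\delta_\ell f\,\delta_\ell v,\qquad
\cB_M(f,v)=M\sum_\ell s_\ell F_\ell\,\bar v_\ell\,\delta_\ell f .
\]
Let $L$ be the killed generator sped up by $N$, so that $(\alpha-L)U_M=g$ on $D$. Pairing with a function $v$ on $D$, with respect to the measure $\pi$ of Section \ref{s:ineq}, we get
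\begin{equation}\label{weak}
\alpha\langle U_M,v\rangle+\cD_M(U_M,v)-\cB_M(U_M,v)=\langle g,v\rangle .
\end{equation}
The sum $\cB_M(f,f)$ telescopes along each line and vanishes. The bound $V\ge\prod_i(x_i(1-x_i))^{-1/K}$ gives $\sum_n\pi(n)/V(n/M)\le C$. By Lemma \ref{oned} ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{hardyM}
\|v\|_1^2+\sum_n\pi(n)V(n/M)v(n)^2\le C\,\cD_M(v,v).
\end{equation}
Taking $v=U_M$ in \eqref{weak}, we conclude that $\cD_M(U_M,U_M)\le C$.

\paragraph{Compactness.}
On compact subsets of $(0,1)^K$ the last bound is a bound on the usual discrete $H^1$ norm. By the discrete Rellich theorem, along a subsequence $U_M(\lfloor Mx\rfloor)$ converges in $L^2_{\rm loc}$ to a function $U$, and its difference quotients converge weakly in $L^2_{\rm loc}$ to the derivatives of $U$. Lower semicontinuity and \eqref{hardyM} give $U\in\cH$. Since $V\to\infty$ at the boundary, \eqref{hardyM} also gives $\|U_M\|_2^2\to\int U^2\de\Pi$. By Theorem \ref{Main} the functions $U_M$ are uniformly bounded, so the convergence holds in $L^2(\de x)$.

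Take $v(n)=\chi(n/M)$ in \eqref{weak}, with $\chi\in\mathcal C_c^\infty$, and divide by $M$. In the limit only the term $\cB_M$ remains, and it gives $\int\chi\sum_iF_i\partial_{u_i}U\,\de\Pi=0$. Thus $U\in\cV$.

\paragraph{Test functions.}
The term $\cB_M$ carries a large factor $M$, so the elements of $\cV$ must be discretized with care. Let $\mathsf h_j=\sum_{l=1}^j1/l$ and $t_j=\mathsf h_j-\mathsf h_{M-1-j}$ for $0\le j\le M-1$. On the $u$-axis consider the intervals
\[
I_0=(-\infty,t_0),\qquad I_j=(t_{j-1},t_j)\quad(1\le j\le M-1),\qquad I_M=(t_{M-1},\infty).
\]
For $n\in D$, the box $Q_n=\prod_iI_{n_i}$ has volume exactly $\pi(n)$. The face $\Sigma_\ell=\{t_{n_i}\}\times\prod_{j\ne i}I_{n_j}$ crossed by the bond $\ell$ has area $s_\ell$.

We have $\mathsf h_j=\log(j+\frac12)+\mathrm{const}+O((j+1)^{-2})$. So $u=t_j$ corresponds to $x=(j+\frac12)/M$ up to an error $O(1/M)$, uniformly in $j$. The error is $O(M^{-2})$ when $j/M$ stays in a compact subset of $(0,1)$.

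For $w\in\cH$ let $w_M(n)$ be the mean of $w$ over $Q_n$ for $n\in D$, and zero otherwise. With $i$ denoting the direction of $\ell$, define
\[
\Phi_\ell=\int_{\Sigma_\ell}F_i\,w,\qquad
r_M(w)^2=M\sum_\ell s_\ell\Big(F_\ell\,\overline{(w_M)}_\ell-\frac{\Phi_\ell}{s_\ell}\Big)^2 .
\]
We claim that, for every $w\in\cH$,
\begin{equation}\label{consist}
\cD_M(w_M,w_M)+r_M(w)^2\le C\,\cD(w,w),\qquad\lim_{M\to\infty}r_M(w)=0 .
\end{equation}
For fixed $M$, the means over boxes and the traces on faces are continuous on $\cH$, and $r_M$ is a seminorm. By density it is therefore enough to prove both statements for $w\in\mathcal C_c^\infty$.

Let $J_\ell$ be the interval of values of $x_i$ corresponding to $I_{n_i}\cup I_{n_i+1}$. Its length is at most $C/M$. With the other variables fixed, the squared oscillation of $w$ on $J_\ell$ is thus at most $\frac CM\int_{J_\ell}|\partial_{x_i}w|^2\de x_i$. If $\ell$ has an end outside $D$, then $w$ vanishes at an end of $J_\ell$. Averaging over the other variables, we obtain in all cases
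\[
|\delta_\ell w_M|^2+\Big|\overline{(w_M)}_\ell-\frac1{s_\ell}\int_{\Sigma_\ell}w\Big|^2
\le\frac{C}{Ms_\ell}\int_{\prod_{j\ne i}I_{n_j}}\int_{J_\ell}|\partial_{x_i}w|^2\,\de x_i\prod_{j\ne i}\de u_j .
\]
Multiplied by $Ms_\ell$ and summed over $\ell$, the right-hand side is at most $C\cD(w,w)$. The remaining error in $r_M$ comes from $|F_i-F_\ell|\le C/M$ on $\Sigma_\ell$. Each line meets $M$ faces, so this error contributes at most
\[
\frac CM\sum_\ell\int_{\Sigma_\ell}w^2\le C\sum_i\int\sup_{x_i}w^2\prod_{j\ne i}\de u_j\le C\,\cD(w,w).
\]
This proves the inequality in \eqref{consist}.

For the limit, only bonds in a fixed compact set contribute, and for these $\sum_\ell s_\ell=O(M)$. There the boxes and faces are centred at the lattice points and at the midpoints of the bonds, up to $O(M^{-2})$. By Taylor's formula, both $F_\ell\overline{(w_M)}_\ell$ and $\Phi_\ell/s_\ell$ equal the value of $F_iw$ at the midpoint of $\ell$ up to a uniform $o(1/M)$. Hence $r_M(w)\to0$.

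\paragraph{Identification of the limit.}
Let $w\in\cV$. The vector field $Fw$ has zero divergence in the variables $u$, so its net flux out of each box $Q_n$ vanishes. Summation by parts gives $\sum_\ell\Phi_\ell\,\delta_\ell U_M=0$. Subtracting $M$ times this sum from $\cB_M$, we find
\[
|\cB_M(U_M,w_M)|\le C\,r_M(w)\,\cD_M(U_M,U_M)^{1/2}\longrightarrow0 .
\]
Now take $v=w_M$ in \eqref{weak}. The other three terms converge to the corresponding terms of \eqref{limit}. For $w\in\mathcal C_c^\infty$ this follows from the convergence of $U_M$ and of its difference quotients, and it extends to all $w\in\cH$ by \eqref{hardyM} and \eqref{consist}. So $U$ solves \eqref{limit}, and by uniqueness the whole sequence converges.

\paragraph{Consequences.}
Take $g=1$. For $\alpha>0$ and $n\in D$ we have $\EE_ne^{-\alpha\tau/N}=1-\alpha U_M(n)$. Under the assumption of i) these Laplace transforms converge, by bounded convergence in measure. The family $\tau/N$ is tight by Theorem \ref{Main}, and i) follows.

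Finally let $\alpha=0$, so that $U_M(n)=\EE_n\tau/N$. If $0\ne w\in\cV$, then $|w|\in\cV$ and $\int|w|\,\de\Pi>0$, so \eqref{limit} gives $U\ne0$. Hence $\liminf_M\|U_M\|_\infty>0$, and Theorem \ref{Main} gives the matching upper bound. If $\cV=\{0\}$, then $\|U_M\|_2\to0$. By the Markov property at time $\theta N$ and Proposition \ref{smooth},
\[
\|U_M\|_\infty\le\theta+\Big(\frac{1200}{\beta\theta}\Big)^{K/2}\|U_M\|_2\qquad\text{for every }\theta>0 .
\]
Letting $M\to\infty$ and then $\theta\to0$ proves ii). \qed

\end{document}
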